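\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\rh}{\hat{\mathbb{R}}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\meas}[1]{\mu\left\llbracket #1\right\rrbracket}
\DeclareMathOperator{\Dil}{Dil}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A short proof for repeated polar differentiation]{A short proof of the limit
theorem for roots under repeated polar differentiation}
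\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Perales and Yang showed that repeated polar differentiation of real rooted polynomials
is described in the limit by a fractional free convolution power conjugated by a
M\"obius transform. Their proof rests on the corresponding theorem for ordinary
derivatives. We prove both theorems directly, from the Leibniz rule, Rolle's theorem
and one elementary inequality. The same argument covers every probability measure on
the extended real line, and free probability enters only through the definition of the
limit. We also deduce the commutation relation for polar free convolution powers.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

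\subsection{Free convolution powers and high derivatives}

For a probability measure $\mu$ on $\rr$ and a real number $t\geq1$, the free
convolution power $\mu^{\boxplus t}$ is the probability measure whose $R$-transform is
$tR_\mu$ \cite{BV93,NS96,BB04}. These measures govern the roots of high derivatives.
Suppose that the roots of real rooted polynomials of degree $n\to\infty$ are
asymptotically distributed according to $\mu$. After about $(1-1/t)n$ differentiations,
the roots are asymptotically distributed according to the dilated power
\[
F^t\mu:=\Dil_{1/t}\mu^{\boxplus t}.
\]
Steinerberger \cite{Ste19,Ste23} arrived at this statement formally, through a PDE that
also appears in the work of Shlyakhtenko and Tao \cite{ST22}.

Several proofs are known. Hoskins and Kabluchko \cite{HK23} treated bounded roots, using
asymptotics for the coefficients of real rooted polynomials. Arizmendi, Garza-Vargas and
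Perales \cite{AGP23} used finite free cumulants. Their argument was shortened by
Arizmendi, Fujie, Perales and Ueda \cite{AFPU24}. It relies on the finite
moment-cumulant formula and its large degree asymptotics, and it reaches unbounded
supports by a further truncation and comparison argument. Mart\'inez-Finkelshtein and
Rakhmanov \cite{MR26} gave a complex analytic proof for bounded roots, in which they
solve the Hopf equation near infinity and control its distance to a discrete version.
Jalowy, Kabluchko and Marynych \cite{JKM25} used exponential profiles and large
deviations. They allow mass to escape to infinity, with the roots bounded on one side.
For a recent analytic treatment of the related problem for finite free additive
convolution, see \cite{AF26}.

Perales and Yang \cite{PY25} extended the theorem to the polar derivative
\[
D_ap(x):=np(x)-(x-a)p'(x)\quad(a\in\rr),\qquad D_\infty p:=p',
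\]
of a polynomial of formal degree $n$. The map $T(x)=1/(x-a)$ turns $D_a$ into
$D_\infty$, and they obtain the limit $F_a^t\mu:=T_*^{-1}F^tT_*\mu$ by quoting the
theorem for ordinary derivatives. The change of variable takes a few lines, so the main
difficulty lies in the quoted theorem.

\subsection{The contribution of this note}

We prove the main theorem of \cite{PY25} without assuming any limit theorem for roots.
Let $\rh=\rr\cup\{\infty\}$, let $\meas{p}$ be the root distribution of $p$, and let
$D_a^{m|n}$ stand for $n-m$ successive applications of $D_a$, starting at formal degree
$n$. Full definitions are in Section \ref{sec:prelim}.

\begin{theorem}[Roots under repeated polar differentiation]\label{thm:main}
Let $a\in\rh$ and $t\in[1,\infty)$. Let $1\leq m_j\leq n_j$ be integers with
$n_j\to\infty$ and $n_j/m_j\to t$. Suppose that $p_j$ is real rooted of formal degree
$n_j$, that $D_a^{m_j|n_j}p_j\neq0$, and that $\meas{p_j}$ converges weakly to a
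probability measure $\mu$ on $\rh$. Then
\[
\meas{D_a^{m_j|n_j}p_j}\longrightarrow F_a^t\mu\qquad\text{weakly on }\rh.
\]
\end{theorem}

The condition $D_a^{m_j|n_j}p_j\neq0$ holds exactly when at most $m_j$ roots of $p_j$
equal $a$ (Lemma \ref{lem:mobius}). Thus Theorem \ref{thm:main} contains both
\cite[Theorem 1.1]{PY25} and its more general form \cite[Theorem 3.10]{PY25}. The
hypothesis $t\mu(\{a\})\leq1$ of the latter is not needed. For this reason the second
main result of that paper, \cite[Theorems 1.2 and 5.1]{PY25}, follows with no separate
treatment of large atoms.

\begin{theorem}[Commutation relation]\label{thm:comm}
Let $a,b\in\rh$ and $s,t\geq1$, and put $s'=1+st-s$ and $t'=st/s'$. Every probability
measure $\mu$ on $\rh$ satisfies
\[
F_a^sF_b^t\mu=F_b^{s'}F_a^{t'}\mu.
\]
If $\mu$ gives no mass to $\{a,b,\infty\}$, then neither does this measure.
\end{theorem}

\subsection{The method and its sources}

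Write $L_f=f'/f$, and let $q=p^{(k)}$. The proof consists of showing that
\begin{equation}\label{eq:idea}
L_q(z)\approx L_p\Big(z+\frac{k}{L_q(z)}\Big),\qquad \Im z>0.
\end{equation}
The right side is a sum over the roots of $p$. By the Leibniz rule, \eqref{eq:idea}
becomes an exact identity if in each summand we replace $q$ by a polynomial built from
the other roots. Since the roots are real, this replacement changes $L_q(z)$ by at most
$2/\Im z$. In the limit, \eqref{eq:idea} is a rearrangement of the relation between
$R$-transforms that defines $F^t$. All $k$ derivatives are handled in one step, and no
bound on the roots is used. So there are no cumulants, coefficient asymptotics,
differential equations or truncations in the argument.

Removing one variable to get a self-consistent equation is a standard technique for
random matrices \cite{BS10}. The closest earlier work is that of Jalowy \cite{Jal26}, who
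applied it to the heat flow and to repeated differentiation of polynomials with
independent, identically distributed complex roots. He combines identities obtained by
leaving out a root with probabilistic stability and concentration estimates, under
logarithmic moment assumptions. We claim no novelty for this idea or for the identity
\eqref{eq:exact} below. The limiting equation \eqref{eq:sub} is also known. It is a form
of subordination for free convolution powers \cite{BB04}, and for bounded roots it
appears in \cite[Remark 2.2]{MR26}. What we add is the observation that for real roots
the stability step is the deterministic bound \eqref{eq:stable}, and that this bound
suffices for the theorem in full generality.

\medskip
\textbf{Organization of the paper.} Section \ref{sec:prelim} contains the definitions and
the change of variable. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and
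Theorem \ref{thm:comm} in Section \ref{sec:comm}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Polar derivatives and the change of variable}

\begin{notation}
A polynomial of \emph{formal degree} $n$ is a polynomial of degree at most $n$. If it is
nonzero and has degree $d$, we assign to it $n-d$ additional roots at $\infty$. We write
$\meas{p}$ for the probability measure that gives mass $1/n$ to each of the $n$ roots,
counted with multiplicity. We call $p$ \emph{real rooted}, and write $p\in\PP_n(\rh)$, if
$p\neq0$ and all its roots lie in $\rh$. Each application of $D_a$ lowers the formal
degree by one.
\end{notation}

By Rolle's theorem, the derivative of a nonconstant real rooted polynomial is real
rooted, and differentiation lowers the number of roots in a compact interval of $\rr$ by
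at most one.

The following classical substitution is the one used in \cite{PY25}.

\begin{lemma}\label{lem:mobius}
Let $a\in\rr$ and $T(x)=1/(x-a)$. For $p$ of formal degree $n$ put
$T_*p(x):=x^np(a+1/x)$, again of formal degree $n$. If $p\neq 0$, then
\[
\meas{T_*p}=T_*\meas{p}\qquad\text{and}\qquad T_*\big(D_a^{m|n}p\big)=(T_*p)^{(n-m)},
\]
where $T_*$ acts on measures by pushforward. In particular, $D_a^{m|n}p\neq0$ if and only
if at most $m$ roots of $p$ equal $a$, and in that case $D_a^{m|n}p$ is real rooted
whenever $p$ is.
\end{lemma}

\begin{proof}
If $p=c\prod_{\ell=1}^d(x-\lambda_\ell)$, then
$T_*p=cx^{n-d}\prod_{\ell=1}^d\big(1-(\lambda_\ell-a)x\big)$. This gives the first
identity. The second follows by iterating
\[
(T_*p)'(x)=nx^{n-1}p(a+1/x)-x^{n-2}p'(a+1/x)=T_*(D_ap)(x).
\]
For the last assertion, note that $n-\deg T_*p$ is the multiplicity of $a$ as a root of
$p$, and that $T$ is a bijection of the Riemann sphere which maps $\rh$ onto itself.
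\end{proof}

\subsection{Measures and Cauchy transforms}

Let $\MM(\rr)$ and $\MM(\rh)$ be the sets of Borel probability measures on $\rr$ and on
the circle $\rh$. The space $\MM(\rh)$ is compact and metrizable for weak convergence,
and it induces the usual weak topology on $\MM(\rr)$. For $\mu\in\MM(\rh)$ and $z$ in the
open upper half-plane $\cc^+$, put
\[
G_\mu(z):=\int_\rr\frac{d\mu(x)}{z-x}.
\]
Then $\Im G_\mu(z)<0$ unless $\mu=\delta_\infty$. For $p\in\PP_n(\rh)$ we have
$L_p:=p'/p=nG_{\meas{p}}$.

The kernel $1/(z-x)$, extended by $0$ at $x=\infty$, is continuous on $\cc^+\times\rh$.
Therefore
\begin{equation}\label{eq:cont}
\mu_j\to\mu\ \text{ and }\ z_j\to z\in\cc^+
\quad\Longrightarrow\quad G_{\mu_j}(z_j)\to G_\mu(z).
\end{equation}
For $\zeta$ restricted to the cone $|\Re\zeta|<\Im\zeta$, dominated convergence gives
\begin{equation}\label{eq:mass}
\lim_{\zeta\to\infty}\zeta G_\mu(\zeta)=\mu(\rr),\qquad
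\lim_{\zeta\to0}\zeta G_\mu(c+\zeta)=\mu(\{c\})\quad(c\in\rr).
\end{equation}

\subsection{Free convolution powers and their polar versions}\label{sec:R}

We recall the definition of the $R$-transform from \cite[Section 5]{BV93}. Given
$\rho\in\MM(\rr)$, there are $M,\varepsilon>0$ such that $G_\rho$ is injective on the
truncated cone $\{|\Re z|<\Im z,\ \Im z>M\}$, and the image of this cone contains the
sector $\{2|\Re w|<-\Im w,\ |w|<\varepsilon\}$. On this sector one defines the analytic
function
\[
R_\rho(w):=G_\rho^{-1}(w)-1/w.
\]
Its restriction to any smaller sector determines $\rho$. For $u\geq1$, the relation
$R_{\rho^{\boxplus u}}=uR_\rho$ says that $F^u\rho=\Dil_{1/u}\rho^{\boxplus u}$ is the
unique measure in $\MM(\rr)$ such that, on a sector of this form,
\begin{equation}\label{eq:defF}
R_{F^u\rho}(w)=R_\rho(w/u).
\end{equation}

\begin{definition}[{\cite[Section 3.1]{PY25}}]\label{def:F}
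Let $t\geq1$ and $\mu=\theta\delta_\infty+(1-\theta)\rho$, where $\rho\in\MM(\rr)$ and
$0\leq\theta\leq1$. Set
\[
F^t\mu:=\begin{cases}
t\theta\,\delta_\infty+(1-t\theta)F^u\rho,\quad u=\dfrac{t-t\theta}{1-t\theta},
 &\text{if }t\theta<1,\\[2mm]
\delta_\infty,&\text{if }t\theta\geq1.
\end{cases}
\]
Set $F_\infty^t:=F^t$. For $a\in\rr$ set $F_a^t:=T_*^{-1}F^tT_*$, where $T(x)=1/(x-a)$.
\end{definition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the limit theorem}\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{An estimate for a single polynomial}

We begin with the precise form of \eqref{eq:idea}.

\begin{proposition}\label{prop:key}
Let $p$ be a real rooted polynomial of degree $d$, let $0\leq k<d$, and put $q=p^{(k)}$.
If $y=\Im z>0$ and $|L_q(z)|\geq4/y$, then
\[
\left|L_q(z)-L_p\Big(z+\frac{k}{L_q(z)}\Big)\right|\leq\frac{4kd}{y^3|L_q(z)|^2}.
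\]
\end{proposition}

\begin{proof}
We may assume $k\geq1$. Let $\lambda_1,\dots,\lambda_d\in\rr$ be the roots of $p$, and let
$f_\ell$ be the $(k-1)$-th derivative of $p/(x-\lambda_\ell)$. It is real rooted of degree
$d-k\geq1$. Differentiating $k$ times the identities
$p=(x-\lambda_\ell)\cdot\frac{p}{x-\lambda_\ell}$ and
$p'=\sum_\ell\frac{p}{x-\lambda_\ell}$ gives
\[
q=(x-\lambda_\ell)f_\ell'+kf_\ell\qquad\text{and}\qquad q'=\sum_{\ell=1}^df_\ell'.
\]
Hence
\begin{equation}\label{eq:exact}
L_q(z)=\sum_{\ell=1}^d\frac{1}{\omega_\ell-\lambda_\ell},
\qquad\text{where }\ \omega_\ell:=z+\frac{k}{L_{f_\ell}(z)}.
\end{equation}

The formula for $q$ can also be written as $q=(x-\lambda_\ell)f_\ell H$, with
$H=L_{f_\ell}+k/(x-\lambda_\ell)$. The function $H$ is a sum of terms $1/(x-r)$ with $r$
real, so
\[
|H'(z)|\leq\sum_r\frac1{|z-r|^2}=\frac{|\Im H(z)|}{y}\leq\frac{|H(z)|}{y}.
\]
Taking the logarithmic derivative of the product, we get
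\begin{equation}\label{eq:stable}
|L_q(z)-L_{f_\ell}(z)|=\left|\frac1{z-\lambda_\ell}+\frac{H'(z)}{H(z)}\right|\leq\frac2y.
\end{equation}

In particular $|L_{f_\ell}(z)|\geq|L_q(z)|/2$. So the point $\omega:=z+k/L_q(z)$ satisfies
$|\omega_\ell-\omega|\leq4k/(y|L_q(z)|^2)$. Both $\omega$ and $\omega_\ell$ have imaginary
part at least $y$, because $L_q(z)$ and $L_{f_\ell}(z)$ lie in the lower half-plane.
Replacing $\omega_\ell$ by $\omega$ therefore changes the $\ell$-th term of
\eqref{eq:exact} by at most $|\omega_\ell-\omega|/y^2$. After all $d$ replacements the sum
is $L_p(\omega)$.
\end{proof}

\subsection{The limiting equation}

The next lemma translates the limit of \eqref{eq:idea} into Definition \ref{def:F}.

\begin{lemma}\label{lem:identify}
Let $t\geq1$ and $\mu,\nu\in\MM(\rh)$ with $\nu\neq\delta_\infty$. Suppose that for all
$z\in\cc^+$,
\begin{equation}\label{eq:sub}
G_\nu(z)=t\,G_\mu(\omega(z)),\qquad\text{where }\ \omega(z):=z+\frac{t-1}{G_\nu(z)}.
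\end{equation}
Then $\nu=F^t\mu$.
\end{lemma}

\begin{proof}
Put $\theta=\mu(\{\infty\})$, $\beta=\nu(\rr)>0$ and $u=1+(t-1)/\beta$. As $y\to\infty$,
\eqref{eq:mass} gives $iyG_\nu(iy)\to\beta$, and hence $\omega(iy)/(iy)\to u$. Multiplying
\eqref{eq:sub} at $z=iy$ by $\omega(iy)$ and using \eqref{eq:mass} again, we find
$u\beta=t(1-\theta)$. Since $u\beta=\beta+t-1$, this means that
\[
\beta=1-t\theta>0\qquad\text{and}\qquad u=\frac{t-t\theta}{1-t\theta}.
\]
It remains to show that $\sigma=F^u\rho$, where $\rho,\sigma\in\MM(\rr)$ are the
normalized restrictions of $\mu,\nu$ to $\rr$. In these terms \eqref{eq:sub} reads
\[
G_\sigma(z)=u\,G_\rho(\omega(z)),\qquad\omega(z)=z+\frac{u-1}{G_\sigma(z)}.
\]
For large $y$, the points $iy$ and $\omega(iy)\sim iuy$ lie in the cones of Section
\ref{sec:R}, while $w:=G_\sigma(iy)\sim1/(iy)$ and $w/u$ lie in the sectors. Thus
\[
R_\rho(w/u)=\omega(iy)-\frac uw=iy-\frac1w=R_\sigma(w).
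\]
These points $w$ fill a nonconstant curve, so by the identity theorem the equality holds
on a sector. Now \eqref{eq:defF} gives $\sigma=F^u\rho$.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $a\in\rr$, the map $T$ is a homeomorphism of $\rh$. By Lemma \ref{lem:mobius} and the
definition of $F_a^t$, we may replace $p_j$ by $T_*p_j$ and assume that $a=\infty$. Put
\[
k_j=n_j-m_j,\qquad q_j=p_j^{(k_j)},\qquad\mu_j=\meas{p_j},\qquad\nu_j=\meas{q_j},
\]
where $q_j$ has formal degree $m_j$. Note that $m_j\to\infty$ and $k_j/m_j\to t-1$. By
compactness it is enough to show that every subsequential limit $\nu$ of $(\nu_j)$ equals
$F^t\mu$. We work along such a subsequence.

\textbf{Case 1: $\nu\neq\delta_\infty$.} Fix $z\in\cc^+$. We have
$L_{q_j}(z)/m_j=G_{\nu_j}(z)\to G_\nu(z)\neq0$. So for large $j$ the polynomial $q_j$ is
nonconstant and Proposition \ref{prop:key} applies, with an error that is bounded in $j$.
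Dividing by $m_j$, we obtain
\[
G_{\nu_j}(z)=\frac{n_j}{m_j}\,G_{\mu_j}\Big(z+\frac{k_j/m_j}{G_{\nu_j}(z)}\Big)+O(1/m_j).
\]
The argument of $G_{\mu_j}$ has imaginary part at least $\Im z$, so \eqref{eq:cont} yields
\eqref{eq:sub} in the limit. By Lemma \ref{lem:identify}, $\nu=F^t\mu$.

\textbf{Case 2: $\nu=\delta_\infty$.} For $I=[-r,r]$, Rolle's theorem gives
$m_j\nu_j(I)\geq n_j\mu_j(I)-k_j$. By the portmanteau theorem,
\[
0=\nu(I)\geq\limsup_j\nu_j(I)\geq t\,\mu\big((-r,r)\big)-(t-1).
\]
Letting $r\to\infty$ gives $t\mu(\{\infty\})\geq1$. Hence $F^t\mu=\delta_\infty=\nu$.
\end{proof}

\begin{remark}
Weak convergence on $\rh$ does not force the proportion of roots at $\infty$ to converge
to $\mu(\{\infty\})$, as the example $p_j=(x-j)^j$, $n_j=j$, shows. That convergence is
used in the proof of \cite[Theorem 3.9]{PY25}. It plays no role above, so our argument
also covers roots that approach the pole $a$, from one or both sides, without being equal
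to it.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The commutation relation}\label{sec:comm}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

As in \cite[Section 5.1]{PY25}, we pass to the limit in the identity $D_aD_b=D_bD_a$. To
check this identity, represent a polynomial of formal degree $n$ by the homogeneous form
$v^np(x/v)$. Then $D_a$ acts as $a\partial_x+\partial_v$ and $D_\infty$ acts as
$\partial_x$, and these operators commute.

\begin{proof}[Proof of Theorem \ref{thm:comm}]
For $n\geq1$ put $m=\lceil n/t\rceil$, $r=\lceil n/(st)\rceil$ and $m'=n-m+r$. Then
\[
A_n:=D_a^{r|m}D_b^{m|n}=D_b^{r|m'}D_a^{m'|n},
\qquad
\Big(\frac nm,\frac mr,\frac n{m'},\frac{m'}r\Big)\to(t,s,t',s').
\]
Choose real polynomials $p_n$ of degree $n$ with distinct real roots such that
$\meas{p_n}\to\mu$. For $c\in\rr\setminus\{a,b\}$, the linear map $A_n$ sends $(x-c)^n$ to
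a nonzero multiple of $(x-c)^r$. So its kernel has empty interior in the space of real
polynomials of degree at most $n$. Having $n$ distinct real roots is an open condition,
and the roots vary continuously. After a sufficiently small perturbation of each $p_n$, we
may therefore assume that $A_np_n\neq0$. Applying Theorem \ref{thm:main} twice to each
factorization of $A_n$ gives
\[
F_a^sF_b^t\mu=\lim_{n\to\infty}\meas{A_np_n}=F_b^{s'}F_a^{t'}\mu.
\]

For the last assertion it suffices to show, for all $a,c\in\rh$, $t\geq 1$ and
$\mu\in\MM(\rh)$, that $\mu(\{c\})=0$ implies $(F_a^t\mu)(\{c\})=0$. Conjugating by $T$,
we may take $a=\infty$. For $c=\infty$ the claim is contained in Definition \ref{def:F}.
Let $c\in\rr$, and suppose that $\nu=F^t\mu$ has mass $\gamma>0$ at $c$. Theorem
\ref{thm:main} applies to the derivatives $p_n^{(n-m)}\neq0$, and Case 1 of its proof shows
that $\nu$ satisfies \eqref{eq:sub}. Multiplying that equation by $\omega(z)-c$ gives
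\[
(z-c)G_\nu(z)+t-1=t\,(\omega(z)-c)\,G_\mu(\omega(z)).
\]
Take $z=c+iy$ and let $y\downarrow0$. By \eqref{eq:mass} we have
$\omega(z)-c\sim iy\big(1+(t-1)/\gamma\big)$, and the limit of the last display is
$\gamma+t-1=t\mu(\{c\})$, which is the formula for atoms found in \cite{BB04}. Hence
$\mu(\{c\})>0$, as required.
\end{proof}

\end{document}
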